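\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\begin{document}
\title{3D black holes of every size on a 2-brane with induced gravity in a 4D vacuum bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a tensionless 2-brane with induced Einstein gravity, embedded in a Ricci-flat four-dimensional spacetime, carries static black holes of every horizon area. The solutions satisfy all the bulk equations and junction conditions. They are regular on the horizon and on the axis, and they approach the Schwarzschild metric at large distances. No expansion in the crossover scale is made. We reduce the field equations to a free boundary problem, which we solve by continuation with the help of a maximum principle. The solutions have a mass gap and a maximal temperature. Their mass always exceeds $1/(48G_3)$, and it is at most $1/(6G_3)+o(1)$ as the horizon area tends to zero.
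\end{abstract}

\maketitle

\section{Introduction}

Gravity in 2+1 dimensions is a useful place to ask questions that are too hard in higher dimensions. Its simplest version, however, has no black holes. In vacuum a mass only produces a cone \cite{djt}, and horizons need a further ingredient, such as a negative cosmological constant \cite{btz} or the higher derivatives of new massive gravity \cite{bht}. Another possible ingredient is an extra dimension. Emparan, Horowitz and Myers cut the AdS$_4$ C-metric with a 2-brane of positive tension and obtained exact localized black holes \cite{ehm}. Their construction is now the basis of the study of three-dimensional quantum black holes \cite{efw,primer}.

Bazeia, Brito and Costa \cite{bbc} asked what happens in the DGP scenario \cite{dgp}, where the brane has an Einstein term and there is neither tension nor a cosmological constant. They imposed one combination of the bulk equations at the position of the brane. This gave them a conical de Sitter metric and, with two timelike directions in the bulk, the BTZ metric. After adding the new massive gravity term, they found numerical indications of a flow to Schwarzschild behavior at large distances. They did not construct a bulk for this flow.

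The bulk is also the missing part in five dimensions. The known DGP black holes are either approximate \cite{ms}, or exact only on the brane, where an extra assumption closes the equations \cite{kpz,gi,gann}. Gabadadze and Iglesias \cite{gi} argued that a regular bulk should exist for their solution. Full bulk solutions have been found numerically for the Randall--Sundrum 3-brane, which has no Einstein term \cite{fw}. We know of no proof, in any dimension, that a DGP brane carries a localized black hole with a regular bulk whose horizon is comparable to the crossover scale or smaller.

In this work we give such a proof for the 2-brane, for horizons of every size. It shows that the flow to Schwarzschild proposed in \cite{bbc} occurs already in pure induced gravity, with a single time direction. We describe the brane as a thin disk in a Weyl metric, in the spirit of \cite{morgan}, and treat its position as unknown. We then follow solutions by degree theory while an inequality is preserved. This strategy comes from Rabinowitz \cite{rab} and from the theory of water waves \cite{at}. The inequality that works here says that the space of orbits of the symmetry group has negative curvature.

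\section{Circularly Symmetric Black Holes in 3D Induced Gravity as a Free Boundary Problem}
\label{sec:setup}

We consider the action
\be
I=\frac1{16\pi G_4}\int d^4x\sqrt{|g|}\,R^{(4)}+\frac1{16\pi G_3}\int d^3x\sqrt{|\gamma|}\,R^{(3)},
\ee
with the Gibbons--Hawking term understood. The bulk consists of two mirror copies glued along the brane. The field equations are
\be\label{eom}
R^{(4)}_{ab}=0,\qquad K_{\mu\nu}-K\gamma_{\mu\nu}=\ell\,G^{(3)}_{\mu\nu},\qquad \ell=\frac{G_4}{2G_3},
\ee
where $K_{\mu\nu}=\frac12\pounds_n\gamma_{\mu\nu}$ and the unit normal $n$ points into the bulk. The crossover scale of \cite{bbc} is $r_0=\ell/\sqrt8$.

If the brane has constant curvature, then (\ref{eom}) gives $K_{\mu\nu}=k\gamma_{\mu\nu}$, and the Gauss equation gives $R^{(3)}=6k^2\ge0$. So the BTZ metric is excluded in a Lorentzian bulk. What exists instead is the following.

\medskip\noindent{\bf Theorem.} {\it For every $\ell>0$ and every $\cA>0$, Eqs.~(\ref{eom}) have a static axisymmetric solution with these properties.

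(i) Each side of the bulk is smooth up to the brane, the axis and the horizon. The horizon is a Killing horizon with surface gravity $\kappa>0$. Its section is a sphere of area $\cA$, which the brane cuts in a circle of length $2\pi R_H$.

(ii) The bulk is asymptotically Schwarzschild, with mass $M/G_4$. On the brane, as $R\to\infty$,
\be\label{flow}
ds_3^2=-\Big(1-\frac{2M}R+o(R^{-1})\Big)dt^2+\Big(1-\frac{2M}R+o(R^{-1})\Big)^{-1}dR^2+R^2d\phi^2 .
\ee

(iii) The parameters obey
\be\label{bounds}
\kappa<\frac{\sqrt2}{\ell},\qquad 2\pi R_H^2\le\cA,\qquad \frac{\ell}{24}<M\le\frac\ell3+\kappa\Big(\frac{\cA}{4\pi}+\frac23\ell R_H\Big).
\ee
Moreover, every $M>\ell/3$ is attained by a solution with these properties.}
\medskip

For the bulk we use the Weyl form \cite{weyl}
\be\label{weyl}
ds_4^2=-N^2dt^2+e^{2\nu}(d\rho^2+dz^2)+R^2d\phi^2,\qquad N=e^a,\quad R=e^b,\quad NR=\rho .
\ee
Let $h>0$, and let $\Phi(\rho,z)$ solve
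\be\label{bulk}
\mathcal L\Phi\equiv\Phi_{\rho\rho}+\Phi_{zz}-\Phi_\rho/\rho=0 .
\ee
Put $F=\Phi-z+h$ and $X=\Phi+F$. All the vacuum equations hold if
\be\label{quad}
\nabla a=\frac{(-F_z,F_\rho)}\rho,\qquad \nabla b=\frac{(\Phi_z,-\Phi_\rho)}\rho,\qquad
\nabla\nu=\frac{(X_z^2-X_\rho^2-1,\,-2X_\rho X_z)}{4\rho},
\ee
where $\nabla=(\partial_\rho,\partial_z)$. These are Weyl's equations written in terms of a stream function. The Schwarzschild metric with mass parameter $h$ corresponds to
\be
\Phi_S=z+\tfrac12(r_+-r_-),\qquad r_\pm=\sqrt{\rho^2+(z\mp h)^2}.
\ee

The brane is a curve $\Gamma=\{z=Z(\rho)\}$ with $Z(0)=0$, and one side of the bulk is $\Omega=\{z>Z(\rho)\}$. On the line $\rho=0$, the segment $0\le z\le h$ is the horizon and the half line $z\ge h$ is the axis. Note that $\mathcal L(\rho^2v)=0$ says that $v$ is harmonic in $\mathbb R^5$, with $\rho$ the radius in $\mathbb R^4$. We require
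\be\label{class}
\Phi=\Phi_S+\rho^2v,\qquad v\ \hbox{bounded and harmonic in }\Omega\subset\mathbb R^5,\qquad v\to0\ \hbox{at infinity}.
\ee

A prime will denote $d/d\rho$ along $\Gamma$. We write $q=Z'$ and $D_n=\partial_z-q\partial_\rho$. We introduce one more unknown $T(\rho)$, with $T(0)=0$, and define on $\Gamma$
\be
S=1+Z+2T,\qquad B=\Phi+T,\qquad A=S-B,\qquad \eta=\frac{\Phi'}\rho,\qquad \zeta=\frac{Z'}\rho,\qquad \theta=\frac{T'}\rho .
\ee
The choice $S(0)=1$ fixes the unit of length. Our boundary conditions are
\be\label{robin}
S\,D_n\Phi=B,
\ee
\be\label{ode}
\zeta=\frac{AB}{\rho^2S},\qquad \theta=\Psi(\eta,\zeta,S)\equiv\frac{\eta^2-\eta\zeta+\zeta^2}{2/S+\zeta}.
\ee

Let us show that they imply the junction conditions. Define
\be
w=X'=\rho(2\eta-\zeta),\qquad y=D_nX=\frac{B-A}S,\qquad \lambda=\frac\rho S .
\ee
Since $B-A=X-h-1$ on $\Gamma$, we have
\be\label{wy}
(Sy)'=w,\qquad 1-y^2=\frac{4AB}{S^2},\qquad X_\rho-iX_z=\frac{w-iy}{1+iq}.
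\ee
Eqs.~(\ref{ode}) and the derivative of the first one become
\be\label{ode2}
1-y^2=4\lambda q,\qquad S'=q+\frac{w^2+3q^2}{2(q+2\lambda)},\qquad 4\rho q'=S'(1+y^2)-2yw-4q .
\ee
From (\ref{quad}) and (\ref{ode2}) we find
\begin{align}
4\rho(1+q^2)\,\nu'&=-(w^2+q^2+4\lambda q-2qwy),\\
4\rho(1+q^2)\big[\ln(S\sqrt{1+q^2})\big]'&=2(q+2\lambda)S'-2qwy-4q^2=w^2+q^2+4\lambda q-2qwy .
\end{align}
Hence the quantity
\be\label{ell}
\ell\equiv S\sqrt{1+q^2}\,e^\nu
\ee
is constant along $\Gamma$. The proper length on $\Gamma$ is then $ds=\ell\,d\rho/S$, and $\partial_n=(S/\ell)D_n$. Eqs.~(\ref{quad}) and (\ref{robin}) give
\be\label{ab}
a'=\frac A{\rho S},\qquad b'=\frac B{\rho S},\qquad\hbox{that is,}\qquad A=\ell RN_s,\qquad B=\ell NR_s .
\ee
They also give $\rho D_n(a+b)=-q$ and $\rho D_n(a-b)=(B-A)'$. As $K^t_t=\partial_na$ and $K^\phi_\phi=\partial_nb$, it follows that
\be
K^s_s-K=\ell\,\frac{N_sR_s}{NR}=\ell\,G^s_s,\qquad
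K^t_t-K^\phi_\phi=\ell\Big(\frac{R_{ss}}R-\frac{N_{ss}}N\Big)=\ell\,(G^t_t-G^\phi_\phi).
\ee
So the tensor $K^\mu_\nu-K\delta^\mu_\nu-\ell G^\mu_\nu$ equals ${\rm diag}(e,0,e)$ for some function $e$, in the coordinates $(t,s,\phi)$. By the Codazzi and Bianchi identities its divergence $-e\rho_s/\rho$ vanishes. Therefore $e=0$, and (\ref{eom}) holds with the constant (\ref{ell}).

The problem (\ref{class}), (\ref{robin}), (\ref{ode}) has the single parameter $h$. A rescaling of lengths takes any of its solutions to any prescribed value of $\ell$.

\section{Existence of Solutions for Every Value of the Horizon Parameter}
\label{sec:exist}

We use the maximum principle, Hopf's boundary lemma and two standard local estimates \cite{gt,lieb}. First, on a $C^{1,1}$ boundary, bounded solutions are $C^{1,1/2}$ if the Robin coefficients and data are Lipschitz, or if the Dirichlet data are $C^{1,1}$. Second, on a $C^{k+2,1/2}$ boundary, they are $C^{k+2,1/2}$ if the Robin coefficients and data are $C^{k+1,1/2}$, or if the Dirichlet data are $C^{k+2,1/2}$.

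We also use a Liouville property. A bounded harmonic function $u$ on a half space, with $u-Su_z=c$ on the boundary for constants $S>0$ and $c$, equals $c$. Indeed, $u-Su_z-c$ is bounded and harmonic with zero boundary values. So it vanishes, and $u-c$ is a bounded function proportional to $e^{z/S}$.

\medskip\noindent{\it A problem with a cutoff.}
Fix $L\ge1$. Let $\chi$ be smooth, with $0\le\chi\le1$ and $|\chi'|\le4/L$, equal to 1 for $\rho\le L/2$ and to 0 for $\rho\ge L$. Write $\av f(\rho)=\int_0^1tf(t\rho)\,dt$, and let $\|\cdot\|$ be the norm of $C[0,L]$. Given $\eta\in C[0,L]$, we put $Z=\rho^2\av\zeta$, $T=\rho^2\av\theta$ and $B=\rho^2\av{\eta+\theta}$. We determine $\zeta$ and $\theta$ from
\be\label{cut}
\zeta=\chi\,\frac{\max(AB,0)}{\rho^2S},\qquad \theta=\min\{\Psi(\eta,\zeta,S),\zeta\}.
\ee

The right side of the second equation is 1-Lipschitz in $\zeta\ge0$. To see this put $c=2/S$, so that $\Psi_\zeta=1-(c^2+c\eta+\eta^2)/(c+\zeta)^2$. Where $\Psi\le\zeta$ we have $\eta^2\le\zeta(\eta+c)$, and hence $\eta\le\zeta+c$. Then $0\le c^2+c\eta+\eta^2\le(c+\zeta)(c+\eta)\le2(c+\zeta)^2$, which gives $|\Psi_\zeta|\le1$.

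The function $\max(AB,0)/S$ is 1-Lipschitz in $B$, and $\av{\cdot}$ has norm $1/2$. We insert the first equation of (\ref{cut}) into the second and iterate on the set $0\le\zeta,\theta\le\|\eta\|$. On a short interval $[0,\rho_1]$ this is a contraction with factor $\frac12+O(\rho_1^2)$. Beyond $\rho_1$, (\ref{cut}) is a locally Lipschitz differential system for $(Z,T)$. Thus there is a unique solution, it depends continuously on $\eta$, and
\be\label{order}
0\le\theta\le\zeta\le\|\eta\|.
\ee
The function $q$ is Lipschitz. We extend $Z$ and $T$ as constants for $\rho\ge L$.

Next we solve the linear problem (\ref{class}), (\ref{robin}) with these $Z$ and $T$, now reading $B$ as $\Phi+T$. It takes the form
\be\label{lin}
\cR v\equiv(1+2S\zeta)v-SD_nv=f,\qquad f=\frac{SD_n\Phi_S-\Phi_S-T}{\rho^2},\qquad |f|\le\frac C{1+\rho^2}.
\ee
The operator $\cR$ has the sign required by the maximum principle. Consider the harmonic function $V$ given by
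\be
\rho^2V=1-\frac{z+1}{\sqrt{\rho^2+(z+1)^2}} .
\ee
Since $\rho^2V$ increases with $\rho$ and decreases with $z$, we have $\cR V\ge V$. Solving on bounded domains and passing to the limit gives a unique weak solution, with
\be\label{vbound}
|v|\le CV,\qquad |v|\le\sup|f| .
\ee
We define $\cT_h(\eta)$ to be $\Phi'/\rho$ on $[0,L]$.

Let $\mathcal N$ be the set $\rho\le L+1$, $0\le z-Z\le\min(1,h/2)$. We claim that
\be\label{compact}
\|\cT_h(\eta)\|_{C^{1/2}}\le C\Big(\sup_{\mathcal N}|\Phi/\rho^2|+\|\theta\|\Big),
\ee
uniformly for bounded $\eta$ and for $h$ bounded away from 0. Away from $\rho=0$ this is the Robin estimate. Near the corner $\rho=z=0$, the same estimate at scale $\rho$ and the interior estimate for $\Phi/\rho^2$ give $|\nabla\Phi|\le C\rho$. So $b$ is Lipschitz there, and it is harmonic in $\mathbb R^3$. Its boundary values obey $b'=(\Phi+T)/(\rho S)$ and are therefore $C^{1,1}$. The Dirichlet estimate now controls $\Phi'/\rho=-D_nb$. All these bounds are linear in the right side of (\ref{compact}), which proves the claim.

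By (\ref{compact}) and uniqueness, $(h,\eta)\mapsto\cT_h(\eta)$ is compact and continuous. Its fixed points solve (\ref{class}), (\ref{robin}) and (\ref{cut}).

\medskip\noindent{\it The preserved inequality.}
Consider
\be
\cD=\frac{AB}{\rho^2S^2}+\eta(\zeta-\eta)\in C[0,L].
\ee
It depends continuously on $\eta$ and does not involve $h$. At a fixed point, (\ref{wy}) gives
\be\label{Did}
(1+q^2)(1-|\nabla X|^2)=1+q^2-w^2-y^2=4\rho^2\cD\qquad\hbox{on }\Gamma .
\ee
The Gauss curvature of $e^{2\nu}(d\rho^2+dz^2)$ is $-e^{-2\nu}(1-|\nabla X|^2)/4\rho^2$, which explains the meaning of $\cD$.

Suppose $\cD\ge0$. If $AB<0$ at some point, then $\zeta=0$ and $\cD<0$ there. Hence $A,B\ge0$ and $|y|\le1$. Where $\chi=1$, the inequality $\cD\ge0$ reads $\eta^2\le\zeta(\eta+1/S)$, which implies $\Psi\le\zeta$. So the original equations (\ref{ode}) hold on $[0,L/2]$. For $\rho>0$ the functions $q$, $S$ and $T$ are $C^{1,1/2}$, so $X$ is $C^2$ up to $\Gamma$. On $(0,L/2)$ the argument can be repeated, and the solution is smooth there.

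\medskip\noindent{\bf Lemma.} {\it For each $h_0\in(0,1]$ there are $C_0$, $C_1$ and $L_0$ with the following property. Let $h\ge h_0$ and $L\ge L_0$, and let $\eta$ be a fixed point with $\cD\ge0$ and $S(L)\le2L$. Then:

(a) $|\nabla X|\le1$ in $\Omega$.

(b) $\Phi\le\rho^2/[4(h-z)]$ for $z<h$; $B\le\rho^2/h$ for $\rho\le h$; and $S\le1+3Z\le C_0\rho^{3/4}$ for $\rho\ge h_0$. Also $\|\eta\|\le C_1$, and $\|\eta\|\le2h^{-1/2}$ if $h\ge L$.

(c) $\cD>0$ on $[0,L]$, and $S(L)<2L$.}
\medskip

We begin the proof by examining a point of $\Gamma$, with $\rho>0$, at which $|\nabla X|$ attains its supremum $c\ge1$ over $\Omega$. We assume that either $c=1$ or $\rho>L$.

First let $w=0$ at this point. Then $q=0$ and $|y|=c$; say $y=c$, the other sign being symmetric. The function $X_z$ solves (\ref{bulk}), is not constant, and is maximal at the point. Hopf's lemma gives $X_{zz}<0$, so $X_{\rho\rho}>0$. Since $q\ge0$ has a minimum there, $q'=0$, and thus $(Sy)''=X_{\rho\rho}>0$. Since $0\le S'\le3q$, the function $S$ is constant to second order. So $y>c$ at nearby points of $\Gamma$. This is impossible, because $|y|\le1$ if $c=1$, and $y=X_z$ if $\rho>L$.

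Hence $w\ne0$. Put $\xi=X_\rho-iX_z$. Eq.~(\ref{bulk}) says $(\partial_\rho+i\partial_z)\xi=X_\rho/\rho$, and so
\be
\Big(\frac d{d\rho}+iD_n\Big)\ln\xi=\frac{w-qy}{\rho(w-iy)} .
\ee
We take the imaginary part, insert $\xi=(w-iy)/(1+iq)$, and eliminate $w'$ by means of $|\xi|'=0$. With $y'=(w-yS')/S$, the result is
\be\label{E}
E\equiv D_n\ln|\nabla X|=\frac1S-\frac{yS'}{wS}+(w-qy)\Big[\frac{q'}{w(1+q^2)}+\frac y{\rho(w^2+y^2)}\Big].
\ee
At a maximum we must have $E\le0$.

{\it Proof of (a).} Let $Q=|\nabla X|^2$. Eq.~(\ref{bulk}) and the Cayley--Hamilton identity give
\be
\mathcal LQ=-4\det\nabla^2X=\frac1Q\Big(\nabla Q-\frac{2X_\rho}\rho\nabla X\Big)\cdot\nabla Q .
\ee
So $Q$ obeys the strong maximum principle where it is positive. We have $Q\to1$ on $\rho=0$. Indeed, $X-r_+$ is $\rho^2$ times a smooth function away from the corner, and $|\nabla\Phi|\le C\rho$ near the corner.

We also have $Q\to1$ at infinity, because $\nabla F\to0$. Far from $\Gamma$ this follows from (\ref{vbound}) and interior estimates. Near $\Gamma$, translates of the bounded function $F$ converge to a harmonic function with constant Robin data, which is constant.

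If $\sup Q>1$, the supremum is therefore attained on $\Gamma$, and by (\ref{Did}) at some $\rho>L$. There $q=S'=0$, and (\ref{E}) gives $E\ge1/S-1/(2\rho)>0$. This is a contradiction.

{\it Proof of (b).} Since $Z$ is nondecreasing, every point of $\overline\Omega$ with $z<h$ is joined to the pole $(0,h)$ by a segment in $\overline\Omega$. As $X$ vanishes at the pole, (a) gives $X\le r_+$. This implies the bound on $\Phi$.

Next, $\rho Z'\le B\le\Phi+Z$, so $(Z/\rho)'\le1/(2h)$ as long as $Z\le h/2$. For $\rho\le h$ we obtain $Z\le\rho^2/(2h)$, $B\le\rho^2/h$ and $\zeta\le1/h$. The inequality $AB\le S^2/4$ gives $Z'\le(1+3Z)/(4\rho)$. Integration from $h_0$ gives the bound with $C_0=(1+\frac32h_0)h_0^{-3/4}$. Finally, $\cD\ge0$ gives $|\eta|\le\zeta+\sqrt{AB}/(\rho S)$. This is at most $h^{-1}+h^{-1/2}$ for $\rho\le h$, and at most $S/(4\rho^2)+1/(2\rho)$ everywhere.

{\it Proof of (c) for $\rho>0$.} If $\cD=0$ at such a point, then $|\nabla X|$ attains its supremum $c=1$ there, and $w^2+y^2=1+q^2$.

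Suppose $\rho\le L/2$. Then (\ref{ode2}) holds, and so $w^2=q^2+4\lambda q$, $q>0$ and $S'=q(3q+4\lambda)/(q+2\lambda)$. Substitution verifies the two identities
\be
4(\rho q'+wy)=(w+qy)\Big(\frac{yS'}q-\frac w{q+2\lambda}\Big),\qquad (w-qy)(w+qy)=4\lambda q(1+q^2).
\ee
The last term of (\ref{E}) is $(w-qy)(\rho q'+wy)/[\rho w(1+q^2)]$. The terms in $S'$ thus cancel, and
\be\label{key}
E=\frac{2\lambda}{S(q+2\lambda)}>0 .
\ee

Suppose instead that $L/2\le\rho\le L$. By (b), $S/\rho$ is as small as we wish if $L_0$ is large; in particular $S(L)<2L$. Here $q=\chi S(1-y^2)/(4\rho)$ and $0\le S'\le3q$. Also $\max(q,1-y^2)\le|w|\le\sqrt2$. It follows that $|S'/(wS)|\le3/(4\rho)$, $|w-qy|\le2|w|$ and $|q'|\le C/\rho$, with an absolute constant $C$. So $E\ge1/S-C/\rho>0$. Both cases contradict $E\le0$.

{\it Proof of (c) at the corner.} We first show that the solution is smooth there. Regard the functions on $\Gamma$ as radial functions of $x\in\mathbb R^2$, and suppose $\eta\in C^{k,1/2}$. This is known for $k=0$. After the rescaling $x\to\epsilon x$, Eqs.~(\ref{ode}) on the unit disk read
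\be
\zeta=\Big(1-\frac BS\Big)\av{\eta+\theta},\quad \theta=\Psi(\eta,\zeta,S),\quad B=\epsilon^2|x|^2\av{\eta+\theta},\quad S=1+\epsilon^2|x|^2\av{\zeta+2\theta}.
\ee
As $\epsilon\to0$, the rescaled $\eta$ tends to a constant in $C^{k,1/2}$. At $\epsilon=0$ the linearization in $(\zeta,\theta)$ is invertible both on $C^0$ and on $C^{k,1/2}$, because $|\Psi_\zeta|\le1$ and $\av\cdot$ has norm $1/2$. The implicit function theorem and its local uniqueness give $\zeta,\theta\in C^{k,1/2}$ near $x=0$.

The planar Laplacians of $Z$ and of $b|_\Gamma$ are $(AB/S)'/\rho$ and $(B/S)'/\rho$, and both are $C^{k,1/2}$. So $Z$ and $b$ are $C^{k+2,1/2}$, and $\eta=-D_nb$ is $C^{k+1,1/2}$. By induction everything is smooth.

At $\rho=0$ we have $S=1$ and $2\zeta=\eta+\theta$. If $\cD(0)=0$, then $\eta(\eta-\zeta)=\zeta$. This gives $\theta=\zeta(\zeta+1)/(\zeta+2)$ and $\eta=\zeta(\zeta+3)/(\zeta+2)$. Inserting these values back gives $\zeta^2(\zeta+3)=\zeta(\zeta+2)^2$. Since $\zeta\ge0$, we find $\zeta(0)=\eta(0)=0$. So $\zeta$ and $\eta$ are $O(\rho^2)$, while $Z$ and $\theta$ are $O(\rho^4)$.

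The function $b_\rho/\rho=(1+X_z)/(2\rho^2)$ is harmonic in $\mathbb R^5$ near the corner. It is nonnegative by (a) and is not identically zero. At the corner it equals $\zeta(0)=0$, by (\ref{ab}). Hopf's lemma gives $b_{\rho\rho z}>0$ there. Hence
\be
\eta=-D_nb=-\tfrac12b_{\rho\rho z}\,\rho^2+o(\rho^2).
\ee
Then $B=\rho^2\av{\eta+\theta}$ is negative for small $\rho$, a contradiction. The Lemma is proved.

\medskip\noindent{\it Continuation in $h$.}
Fix $h_0$ and $L\ge L_0$, and let
\be
\cU=\{\eta\in C[0,L]:\ \cD>0\hbox{ on }[0,L],\ S(L)<2L,\ \|\eta\|<C_1+1\}.
\ee
This set is open and bounded. By the Lemma, $\cT_h$ has no fixed point on $\partial\cU$ for $h\ge h_0$. So the Leray--Schauder degree of ${\rm id}-\cT_h$ on $\cU$ does not depend on $h$. We compute it for large $h$.

For $|z|\le h/2$ we have
\be
\frac{\Phi_S}{\rho^2}=\frac z{r_++r_-}\Big(\frac1{r_++h-z}+\frac1{r_-+h+z}\Big)=\frac z{h^2}\,\Theta\Big(\frac\rho h,\frac zh\Big),
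\ee
where $\Theta$ and its gradient are bounded and $\Theta(0,0)=\frac12$. For $\|\eta\|\le1$, (\ref{order}) gives $\theta\le\Psi\le C\|\eta\|^2$. Then (\ref{vbound}) and (\ref{compact}) give
\be
\|\cT_h(\eta)\|_{C^{1/2}}\le C(h^{-2}+\|\eta\|^2).
\ee
So for large $h$ a small fixed closed ball is mapped into its interior, and the degree on this ball is 1. The fixed points in the ball are $O(h^{-2})$.

For these fixed points, as $h\to\infty$, the curve $\Gamma$ becomes flat, $S\to1$, $h^2v$ stays bounded and $h^2f\to\frac12$ locally. The Liouville property gives $h^2v\to\frac12$. The convergence is uniform on the part $\rho\le L$ of $\Gamma$, since $\Phi/\rho^2=\av\eta$ and $h^2\eta$ is bounded in $C^{1/2}$. Hence $h^2\cD\to\frac12$ uniformly, and these fixed points lie in $\cU$. Conversely, by part (b) of the Lemma all fixed points in $\cU$ lie in the ball. The degree on $\cU$ is therefore 1.

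The continuation theorem \cite{ls} applies to a compact continuous family with nonzero degree and no fixed points on the boundary. It gives a compact connected set of fixed points joining the two ends of the parameter interval. Thus for every $h_1>h_0$ there is a continuum $\mathcal C_L\subset[h_0,h_1]\times\cU$ of fixed points joining $h=h_0$ to $h=h_1$.

\medskip\noindent{\it Removal of the cutoff.}
Let the subscript $\infty$ denote limits along $\Gamma$, and put
\be\label{mass}
M=h+1+T_\infty,\qquad z_*=\max(h,Z_\infty).
\ee
By (a) we have $F_z\le0$. Also $F\to0$ as $z\to\infty$, and $F=h+1+T-A$ on $\Gamma$. Hence $0\le F\le M$. The maximum principle for $F/\rho^2$ in the half space $z>z_*$ of $\mathbb R^5$ then gives
\be
F\le M\Big(1-\frac{z-z_*}{\sqrt{\rho^2+(z-z_*)^2}}\Big),
\ee
and the integral of the right side over $z>z_*$ is $M\rho$.

We normalize $a=-\int_z^\infty\rho^{-1}F_\rho\,dz$. Integrating $F_\rho$ over the part of $\Omega$ with radius below $\rho$, first vertically and then horizontally, we find
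\be
-\frac{h^2}2\le\int_0^\rho\big(-a|_\Gamma\big)\,\tilde\rho\,d\tilde\rho\le M(z_*+\rho).
\ee
By (\ref{ab}), $a$ is nondecreasing on $\Gamma$, so it tends to 0. Using also $Z'\le Ba'$, we obtain
\be\label{tail}
0\le-a|_\Gamma\le\frac{2M(z_*+\rho)}{\rho^2},\qquad T_\infty-T\le Z_\infty-Z\le\frac{2MS_\infty(z_*+\rho)}{\rho^2}.
\ee
Let $\bar S=1+3Z_\infty$. Then $S_\infty\le\bar S$, and both $M$ and $z_*$ are at most $\bar S+h$. At $\rho=16(\bar S+h)$, (\ref{tail}) and (b) give $\bar S\le8C_0(\bar S+h)^{3/4}+\frac12\bar S$. Therefore
\be\label{Sbound}
S_\infty\le\bar S\le C(h_0)\,(1+h)^{3/4},
\ee
independently of $L$.

For $h\in[h_0,h_1]$ the constants in (\ref{lin}) and (\ref{vbound}) are now independent of $L$. So is the $C^{1/2}$ bound for $\eta=\Phi'/\rho$ on each bounded interval. The sets $\mathcal C_L$ thus lie in one compact metric space, with the topology of locally uniform convergence on $[0,\infty)$. Along a sequence $L\to\infty$ they converge in the Hausdorff sense to a continuum $\mathcal C$, which still joins $h_0$ to $h_1$.

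Each point of $\mathcal C$ gives a solution of (\ref{class}), (\ref{robin}) and (\ref{ode}). It satisfies (a), (b), (\ref{vbound}), (\ref{tail}) and (\ref{Sbound}). The local arguments above show that it is smooth up to $\Gamma$, including the corner, and that $\cD>0$. In particular $A,B>0$ for $\rho>0$, so $N$ and $R$ increase along the brane.

\section{The Schwarzschild Regime, the Horizon and the Mass Gap}
\label{sec:props}

Let us now prove the properties listed in the Theorem.

\medskip\noindent{\it Large distances.}
Put $r=\sqrt{\rho^2+z^2}$ and $W=F-M(1-z/r)$. On $\Gamma$ we have $q\le A/\rho\le M/\rho$, and (\ref{robin}) and (\ref{tail}) give
\be
W-SD_nW=\sigma(\rho)\equiv T-T_\infty+Mz/r-MS\,D_n(z/r)=O(\rho^{-1}).
\ee
Outside a large ball we compare $W/\rho^2$ with the harmonic function $r^{-3}$ in $\mathbb R^5$, which obeys $\cR r^{-3}\ge\frac12r^{-3}$. This gives $|W|\le C\rho^2/r^3$. It follows that $A=O(\rho^{-1})$, and that $q$, $T'$, $S'$ and $\sigma'$ are $O(\rho^{-2})$.

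For any sequence $\rho_j\to\infty$, a subsequence of the translates $\rho_jW(\rho_j+\cdot,\cdot)$ converges locally in $C^1$. The limit is a bounded harmonic function with constant Robin data, so it is constant. Together with interior estimates, this shows that $\nabla W/\rho=o(r^{-2})$ throughout $\Omega$.

Let $k=\nu+a$. By (\ref{quad}) it satisfies $\nabla k=\rho\,(a_\rho^2-a_z^2,\,2a_\rho a_z)$, and we normalize it to vanish on the axis. Integration gives
\be
\nabla a=\nabla(-M/r)+o(r^{-2}),\qquad a=-M/r+o(r^{-1}),\qquad \nabla k=O(r^{-3}),\qquad k=O(r^{-2}).
\ee
This is the Schwarzschild falloff with mass $M/G_4$. Evaluating (\ref{ell}) at infinity gives $\ell=S_\infty$.

On the brane, $A=-SD_nF=\ell M/\rho+o(\rho^{-1})$, so $q=\ell M/\rho^2+o(\rho^{-2})$. Also $w=2F'+q=o(\rho^{-1})$, so $T'=o(\rho^{-3})$ by (\ref{ode2}). Hence $B=S-A=\ell(1-2M/\rho)+o(\rho^{-1})$, and
\be
R_s=\frac B{\ell N}=1-\frac M\rho+o(\rho^{-1}),\qquad N=1-\frac M\rho+o(\rho^{-1}),\qquad R=\rho+M+o(1).
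\ee
This proves (\ref{flow}).

\medskip\noindent{\it The horizon.}
By (\ref{class}), $a$ differs from the Schwarzschild potential by a function that is smooth and harmonic in $\mathbb R^3$ across $\rho=0$, $z>0$. A Weyl metric with this property, and with $k=0$ on the adjacent axis, is smooth at the axis and has a smooth horizon up to the pole \cite{gh}. Only one pole lies in $\Omega$, so no balance condition between two poles arises.

Near the corner, $Z$ and $b$ are smooth and even in $\rho$. The same is true of $\nu$, because $\nabla(\nu+b)=\rho\,(b_\rho^2-b_z^2,\,2b_\rho b_z)$. In particular $\nu+b$ is constant on the horizon, and we call this constant $-\ln\kappa$. The $(t,\rho)$ part of the metric is then $e^{2\nu}[d\rho^2-\kappa^2\rho^2(1+O(\rho^2))dt^2]$. So the bulk and the brane are smooth up to the horizon in Kruskal coordinates, and $\kappa$ is the surface gravity. The two mirror disks form a sphere. From (\ref{ell}) at $\rho=0$ and from the area integral we get
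\be\label{hor}
\ell\kappa R_H=1,\qquad \cA=4\pi\int_0^he^{\nu+b}dz=\frac{4\pi h}\kappa=4\pi h\,\ell R_H .
\ee

On the horizon, (b) gives $b_z=-2\Phi/\rho^2\ge-1/[2(h-z)]$. So $R^2/(h-z)$ is nondecreasing in $z$. By regularity it tends to $2/\kappa$ at the pole. Hence
\be\label{RH}
R_H^2\le\frac{2h}\kappa=\frac{\cA}{2\pi},\qquad\hbox{or equivalently}\qquad R_H\le2h\ell .
\ee

\medskip\noindent{\it Temperature and mass.}
Differentiating $N_s=A/(\ell R)$ and using (\ref{ode}), we find
\be
-\ell^2\,\frac{N_{ss}}N=S(\eta-\theta)=\frac{1+2S\zeta-(S\eta-S\zeta-1)^2}{2+S\zeta}<2 .
\ee
So $N_s^2+2N^2/\ell^2$ increases strictly along the brane. It starts at $\kappa^2$ and ends at $2/\ell^2$, which gives $\kappa<\sqrt2/\ell$.

Next, $\ell=1+Z_\infty+2T_\infty\ge1+3T_\infty$. Thus $M\le\ell/3+h+2/3$, and by (\ref{hor}) this is the upper bound in (\ref{bounds}).

For the lower bound, suppose $M\le\ell/24$. Then $z_*\le\ell$ and $Z_\infty\ge\ell-2M$. Eq.~(\ref{tail}) gives $Z(\ell)\ge\ell-6M\ge3\ell/4$. Since $S\ge Z$,
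\be
J\equiv\int_0^\ell Sq\,d\rho\ge\tfrac12Z(\ell)^2\ge\tfrac9{32}\ell^2 .
\ee
On the other hand, (\ref{ode}) gives $T'\ge\frac34q^2S/(2\rho+qS)$. The Cauchy--Schwarz inequality then yields
\be
J^2\le\int_0^\ell\frac{q^2S\,d\rho}{2\rho+qS}\int_0^\ell S(2\rho+qS)\,d\rho\le\frac43M\ell\,(\ell^2+J)\le\frac{\ell^2}{18}(\ell^2+J).
\ee
But $j^2/(1+j)\ge81/1312>1/18$ for $j\ge9/32$. This contradiction proves $M>\ell/24$.

\medskip\noindent{\it All sizes occur.}
The quantities $\ell$, $M$ and
\be
\ln R_H=\int_1^\infty\frac{A\,d\rho}{\rho S}-\int_0^1\frac{B\,d\rho}{\rho S}
\ee
are continuous on $\mathcal C$, because the bounds (\ref{tail}) are uniform. So the scale-invariant ratios $\cA/\ell^2$ and $M/\ell$ are continuous as well.

For small $h$, Eqs.~(\ref{hor}) and (\ref{RH}) and the bound on $\kappa$ give $1/\ell\le2\sqrt2\,h$. Thus
\be
\cA/\ell^2\le8\pi h^2,\qquad M/\ell\le\tfrac13+O(h).
\ee
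For $h\ge1$, part (b) gives $R_H\ge e^{-1/2}$. The derivation of (\ref{Sbound}) applies to the limiting solutions with $h_0=1$, and gives $\ell\le Ch^{3/4}$ with an absolute constant. Thus
\be
\cA/\ell^2\ge c\,h^{1/4},\qquad M/\ell\ge c\,h^{1/4},
\ee
with an absolute $c>0$. We may take $h_0$ as small and $h_1$ as large as we like. Since $\mathcal C$ is connected, $\cA/\ell^2$ takes every positive value and $M/\ell$ takes every value above $1/3$. Rescaling to the given $\ell$ completes the proof of the Theorem.

\section{Conclusions}

We have shown that induced Einstein gravity on a 2-brane is enough to support three-dimensional black holes, without tension, cosmological constant, matter or higher derivatives. They exist for every horizon area and come with a regular Ricci-flat bulk outside the horizon. Along the brane they flow to the four-dimensional Schwarzschild form (\ref{flow}). The proof rests on the identity (\ref{key}), which prevents the curvature of the orbit space from reaching zero on the brane.

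The small black holes are very different from Schwarzschild ones. In terms of the Newton constants, the mass and the Hawking temperature of our solutions satisfy
\be
\frac M{G_4}>\frac1{48G_3},\qquad \limsup_{\cA\to0}\frac M{G_4}\le\frac1{6G_3},\qquad T_H<\frac{\sqrt2\,G_3}{\pi G_4}.
\ee
As the horizon shrinks to zero, the temperature stays bounded and the mass stays of the order of the three-dimensional Planck mass.

The solutions are not given in closed form, and we do not claim that the constants in these bounds are sharp. The bounds are proved for the solutions constructed here. Uniqueness, stability and the effect of the new massive gravity term considered in \cite{bbc} remain open.

\begin{thebibliography}{99}
\bibitem{djt} S. Deser, R. Jackiw and G. 't Hooft, Ann. Phys. {\bf 152}, 220 (1984).
\bibitem{btz} M. Ba\~nados, C. Teitelboim and J. Zanelli, Phys. Rev. Lett. {\bf 69}, 1849 (1992).
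\bibitem{bht} E. A. Bergshoeff, O. Hohm and P. K. Townsend, Phys. Rev. Lett. {\bf 102}, 201301 (2009).
\bibitem{ehm} R. Emparan, G. T. Horowitz and R. C. Myers, JHEP {\bf 01} (2000) 007 and 021.
\bibitem{efw} R. Emparan, A. M. Frassino and B. Way, arXiv:2007.15999.
\bibitem{primer} E. Panella, J. F. Pedraza and A. Svesko, arXiv:2407.03410.
\bibitem{bbc} D. Bazeia, F. A. Brito and F. G. Costa, arXiv:1104.5215.
\bibitem{dgp} G. Dvali, G. Gabadadze and M. Porrati, Phys. Lett. B {\bf 485}, 208 (2000).
\bibitem{ms} C. Middleton and G. Siopsis, arXiv:hep-th/0311070.
\bibitem{kpz} G. Kofinas, E. Papantonopoulos and V. Zamarias, Phys. Rev. D {\bf 66}, 104028 (2002).
\bibitem{gi} G. Gabadadze and A. Iglesias, Phys. Rev. D {\bf 72}, 084024 (2005).
\bibitem{gann} R. Gannouji, arXiv:1209.5128.
\bibitem{fw} P. Figueras and T. Wiseman, arXiv:1105.2558.
\bibitem{morgan} T. Morgan and L. Morgan, Phys. Rev. {\bf 183}, 1097 (1969).
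\bibitem{rab} P. H. Rabinowitz, J. Funct. Anal. {\bf 7}, 487 (1971).
\bibitem{at} C. J. Amick and J. F. Toland, Arch. Rational Mech. Anal. {\bf 76}, 9 (1981).
\bibitem{weyl} H. Weyl, Ann. Phys. (Leipzig) {\bf 54}, 117 (1917).
\bibitem{gt} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order} (Springer, 2001).
\bibitem{lieb} G. M. Lieberman, {\it Oblique Derivative Problems for Elliptic Equations} (World Scientific, 2013).
\bibitem{ls} J. Leray and J. Schauder, Ann. Sci. \'Ecole Norm. Sup. {\bf 51}, 45 (1934).
\bibitem{gh} R. Geroch and J. B. Hartle, J. Math. Phys. {\bf 23}, 680 (1982).
\end{thebibliography}
\end{document}
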